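# A short proof of the Görtz–He–Nie nonemptiness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Görtz, He and Nie determined which basic affine Deligne–Lusztig varieties in the affine flag variety are nonempty. We give a short proof of both directions of their theorem. An Iwahori double coset contains a basic element exactly when a certain explicit list of vectors has a linear relation with positive coefficients. Carathéodory's theorem on cones produces the basic element, and Farkas' lemma turns the condition into the absence of Levi obstructions.

## 1. Introduction

### 1.1. The theorem

Let $F$ be a nonarchimedean local field of any characteristic, with uniformizer $\epsilon$. Let $L$ be the completion of its maximal unramified extension and $\sigma$ the Frobenius. Write $\Gamma_F$ and $\Gamma$ for the absolute Galois groups of $F$ and $L$.

Let $G$ be a connected semisimple group over $F$, and let $\mathcal B$ be the building of $G(L)$. Fix a maximal $L$-split torus, defined over $F$, whose apartment $\mathcal A$ contains a $\sigma$-stable alcove $\mathbf a$. Let $T$ be its centralizer, $W$ the finite Weyl group, $\tilde W$ the Iwahori–Weyl group, and $I$ the Iwahori subgroup of $\mathbf a$. The apartment is an affine space under $V=X_*(T)_\Gamma\otimes\mathbb R$. We give $V$ an inner product invariant under $W$ and $\sigma$.

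For $x\in\tilde W$ and $b\in G(L)$, put
$$X_x(b)=\{gI\in G(L)/I : g^{-1}b\sigma(g)\in IxI\}.$$
This set is nonempty exactly when the $\sigma$-conjugacy class $[b]$ meets $IxI$. Since $G$ is semisimple, $b$ is *basic* exactly when its Newton cocharacter is trivial.

When $G$ is quasi-split we make the usual choices: $T$ lies in a Borel subgroup over $F$, and the origin is a $\sigma$-fixed special vertex of $\mathbf a$. Then $\mathcal A=V$ and $\tilde W=X_*(T)_\Gamma\rtimes W$, with $\epsilon^\lambda$ translating by $\lambda$. Frobenius acts by a linear map $\delta$ that preserves the relative roots $\Phi$ over $L$, the positive roots $\Phi^+$ and the simple roots $\mathbb S$. We also write $\delta$ for its action on $\tilde W$.

A $\delta$-stable subset $J\subseteq\mathbb S$ defines a Levi subgroup $M_J$, with roots $\Phi_J$, Iwahori–Weyl group $\tilde W_J=X_*(T)_\Gamma\rtimes W_J$ and Kottwitz map $\kappa_{M_J}$. For $w\in W$, one calls $x\mathbf a$ a *$(J,w,\delta)$-alcove* if

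* **(A1)** $w^{-1}x\delta(w)\in\tilde W_J$, and
* **(A2)** $U_\alpha\cap xIx^{-1}\subseteq U_\alpha\cap I$ for every $\alpha\in w(\Phi^+\setminus\Phi_J)$, where $U_\alpha$ is the root subgroup.

**Theorem A** (Görtz–He–Nie [GHN]). *Let $G$ be quasi-split, let $b\in G(L)$ be basic, and let $x\in\tilde W$. Then $X_x(b)=\emptyset$ if and only if there is a pair $(J,w)$ such that $x\mathbf a$ is a $(J,w,\delta)$-alcove and*
$$\kappa_{M_J}(w^{-1}x\delta(w))\notin\kappa_{M_J}([b]\cap M_J(L)).$$

### 1.2. Earlier proofs

Görtz, Haines, Kottwitz and Reuman [GHKR] conjectured Theorem A for split groups. They proved the emptiness direction through a Hodge–Newton decomposition of $IxI$, obtained by successive approximation along a Moy–Prasad filtration. Görtz and He [GH] proved nonemptiness in the shrunken Weyl chambers for split groups.

The full theorem was proved in [GHN], for tamely ramified groups. Emptiness is proved there by extending the Hodge–Newton decomposition. The proof of nonemptiness has three ingredients:

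* Deligne–Lusztig reduction;
* the theorems of He and Nie [HN1] on minimal length elements in conjugacy classes of affine Weyl groups;
* a case analysis of how $(J,w,\delta)$-alcoves behave under reduction.

He and Nie [HN2] later gave a second proof of emptiness, using cocenters of affine Hecke algebras. Lim [Li] conjectured a sharper form of the criterion, and Schremmer [Sc] proved it using Theorem A. I know of no other proof of the nonemptiness direction for all $x$.

### 1.3. What is new

Let $G$ be any connected semisimple group over $F$, and fix $x\in\tilde W$. We use the following notation throughout.

* $f=x\sigma$, an affine isometry of $\mathcal A$, and $p$ is its linear part.
* $E=\ker(p-1)\subseteq V$, and $\pi:V\to E$ is the orthogonal projection.
* $\nu=\pi(f(e)-e)$. This is independent of $e\in\mathcal A$, because $(p-1)V=E^\perp$.
* $\beta_1,\dots,\beta_n$ are normal vectors to the $n=\ell(x)$ walls separating $\mathbf a$ from $x\mathbf a$, each pointing to the side containing $x\mathbf a$.
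* $C=\{v\in E:(v,\beta_i)\ge0\text{ for all }i\}$.

**Theorem 1.** *The following are equivalent.*

* **(a)** *$IxI$ contains a basic element.*
* **(b)** *$-\nu$ is a nonnegative linear combination of $\pi\beta_1,\dots,\pi\beta_n$.*
* **(c)** *$t_1\pi\beta_1+\dots+t_n\pi\beta_n=0$ for some $t_1,\dots,t_n>0$.*
* **(d)** *$\nu$ is orthogonal to $C$.*

We show in §4 that (d) is the condition of Theorem A in other words. The new contributions are the criteria (b) and (c), and the direct proof of (a)$\Leftrightarrow$(b) in §3.

The resulting proof of Theorem A uses no Hodge–Newton decomposition, no Deligne–Lusztig reduction, no minimal length elements, and no result of [GHN]. It needs no tameness assumption. Theorem 1 also treats groups that are not quasi-split or not adjoint directly, without reduction steps. In §5 we deduce Theorem B of [GHN] and the Lim–Schremmer criterion.

Two of the tools are well known. Viewing $g\sigma$ as an isometry of the building, as in Lemma 2, is developed by Cornut and Nicole [CN]. Lemma 3 is the usual rule for folding galleries, stated for points; see [MST1, MST2] for its use on affine Deligne–Lusztig varieties. The difficulty with folded galleries is to make every fold go in the permitted direction. Our main observation, Lemma 5, is that this is automatic if one folds along a linearly independent solution of (b). Its proof resembles Carter's argument on products of reflections in independent roots [Ca].

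## 2. Standard facts

The group $G(L)\rtimes\langle\sigma\rangle$ acts on $\mathcal B$ by isometries. We have $\tilde W=W_a\rtimes\Omega$, where $W_a$ is the affine Weyl group, and $\Omega$ stabilizes $\mathbf a$ and normalizes $I$. Let $o$ be the barycenter of $\mathbf a$. It is fixed by $\Omega$ and by $\sigma$.

We use three facts from Bruhat–Tits theory ([BT], [Ti, §2]; see also [Ri]).

**(B1)** The group $I$ fixes the closure of $\mathbf a$ pointwise. Every $I$-orbit in $\mathcal B$ meets $\mathcal A$ in exactly one point.

**(B2)** Let $s$ be the reflection in a wall of $\mathbf a$, and let $y\in W_a$. Then $IsI\cdot IyI=IsyI\cup IyI$ if this wall separates $\mathbf a$ from $y\mathbf a$. Otherwise $IsI\cdot IyI=IsyI$.

**(B3)** A subset $Y\subseteq G(L)$ is bounded if and only if $Yo$ is bounded. A group of isometries of $\mathcal B$ with a bounded orbit has a fixed point.

We also use the following part of Kottwitz's classification. See [Ko1, Prop. 5.6], [Ko2, §7] and [RR, Thm. 1.15], and [Ko3, §§11, 13] for arbitrary characteristic.

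**(K)** Let $M$ be connected reductive over $F$. The homomorphism $\kappa_M:M(L)\to\pi_1(M)_{\Gamma_F}$ is trivial on parahoric subgroups and constant on $\sigma$-conjugacy classes. It maps the classes with trivial Newton cocharacter bijectively onto the torsion subgroup of $\pi_1(M)_{\Gamma_F}$. Both $\kappa_M$ and the Newton cocharacter are functorial in $M$.

In particular, for basic $b$,
$$X_x(b)\ne\emptyset\iff\kappa_G(x)=\kappa_G(b)\ \text{ and }\ IxI\text{ contains a basic element}.\tag{1}$$

Finally, let $z,z_1,\dots,z_n$ be vectors in a Euclidean space. If $z$ is a nonnegative combination of the $z_i$, then it is a nonnegative combination of a linearly independent subfamily (*Carathéodory*). If it is not, then some $v$ satisfies $(v,z)<0$ and $(v,z_i)\ge0$ for all $i$ (*Farkas*). See [Sj, Ch. 7].

## 3. Proof of Theorem 1

### 3.1. Two lemmas on the building

**Lemma 2.** *An element $g\in G(L)$ is basic if and only if $g\sigma$ fixes a point of $\mathcal B$.*

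*Proof.* Define $g_m\in G(L)$ for $m\in\mathbb Z$ by $(g\sigma)^m=g_m\sigma^m$. Then $(g\sigma)^mo=g_mo$. By (B3), $g\sigma$ has a fixed point if and only if $\{g_m\}$ is bounded.

Embed $G$ in $\mathrm{SL}_d$ over $F$. By the definition of the Newton cocharacter, $g$ is basic if and only if all slopes of the isocrystal $(L^d,g\sigma)$ are zero. Apply the Dieudonné–Manin classification. If all slopes are zero, then $g=k\sigma(k)^{-1}$ for some $k\in\mathrm{GL}_d(L)$, so the elements $g_m=k\sigma^m(k)^{-1}$ are bounded. Otherwise $(g\sigma)^r\xi=\epsilon^j\xi$ for some vector $\xi\ne0$ and integers $r>0$, $j\ne0$, so the $g_m$ are unbounded. ∎

**Lemma 3.** *Let $s$ be the reflection in a wall of $\mathbf a$. Let $h$ be an affine function that vanishes on this wall and is positive on $\mathbf a$. For $e\in\mathcal A$,*
$$IsI\cdot e=\begin{cases}I\cdot s(e)&\text{if }h(e)>0,\\ I\cdot s(e)\ \cup\ I\cdot e&\text{if }h(e)\le0.\end{cases}$$

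*Proof.* Write $e=y(e')$ with $y\in W_a$ and $e'$ in the closure of $\mathbf a$. Then $IsI\cdot e=IsI\cdot IyI\cdot e'$, and we apply (B2). If $h(e)>0$, the wall does not separate $\mathbf a$ from $y\mathbf a$. If $h(e)<0$, it does. If $h(e)=0$, then $s(e)=e$ and the two answers agree. ∎

### 3.2. Deleting letters

Write $x=s_1\cdots s_n\tau$, with $\tau\in\Omega$ and $s_1\cdots s_n$ reduced. Let $\gamma_i$ be an outward normal to the wall of $\mathbf a$ fixed by $s_i$. Then
$$s_i(e)=e+h_i(e)\gamma_i,$$
where $h_i$ is an affine function that vanishes on this wall and is positive on $\mathbf a$.

In this section, affine maps act on vectors through their linear parts. The gallery $\mathbf a,\ s_1\mathbf a,\ s_1s_2\mathbf a,\dots,x\mathbf a$ crosses each separating wall once. Positive rescaling of the $\beta_i$ does not affect Theorem 1, so we may take
$$\beta_i=s_1\cdots s_{i-1}\gamma_i.$$

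For $D\subseteq\{1,\dots,n\}$, let $f_D$ be the product $s_1\cdots s_n\tau\sigma$ with the letters $s_i$, $i\in D$, deleted. We evaluate it at $e\in\mathcal A$ one letter at a time:
$$e_n=\tau\sigma(e),\qquad e_{i-1}=\begin{cases}s_i(e_i)&\text{if }i\notin D,\\ e_i&\text{if }i\in D.\end{cases}$$
Thus $e_0=f_D(e)$. For $i\in D$, put $c_i(e)=-h_i(e_i)$, so that $e_{i-1}=s_i(e_i)+c_i(e)\gamma_i$. The points $e_i$ and the functions $c_i$ depend on $D$.

Unwinding the recursion gives $f_D(e)=f(e)+\sum_{i\in D}c_i(e)\beta_i$. Therefore
$$\pi(f_D(e)-e)=\nu+\sum_{i\in D}c_i(e)\,\pi\beta_i.\tag{2}$$
For $D=\{1,\dots,n\}$ and $e=o$, every $e_i$ equals $o$. In this case (2) gives
$$\nu=\sum_{i=1}^n h_i(o)\,\pi\beta_i,\qquad\text{with all }h_i(o)>0.\tag{3}$$

**Lemma 4.** *The double coset $IxI$ contains a basic element if and only if, for some $D$, the map $f_D$ has a fixed point $e\in\mathcal A$ with $c_i(e)\ge0$ for all $i\in D$.*

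*Proof.* By Lemma 2, $IxI$ contains a basic element if and only if $z\in IxI\cdot\sigma(z)$ for some $z\in\mathcal B$. This condition depends only on the $I$-orbit of $z$. By (B1) we may therefore take $z=e\in\mathcal A$.

We have $IxI=Is_1I\cdots Is_nI\,\tau$. Applying Lemma 3 once for each letter gives
$$IxI\cdot\sigma(e)=\bigcup_D I\cdot f_D(e),$$
where $D$ runs over the subsets with $c_i(e)\ge0$ for all $i\in D$. By (B1), $e\in I\cdot f_D(e)$ if and only if $e=f_D(e)$. ∎

**Lemma 5.** *Suppose that the vectors $\pi\beta_i$, $i\in D$, are linearly independent, and that $-\nu=\sum_{i\in D}t_i\,\pi\beta_i$. Then $f_D$ has a fixed point $e$ with $c_i(e)=t_i$ for all $i\in D$.*

*Proof.* Equation (2) now reads
$$\pi(f_D(e)-e)=\sum_{i\in D}(c_i(e)-t_i)\,\pi\beta_i.\tag{4}$$
By independence, the displacement $f_D(e)-e$ determines the numbers $c_i(e)$. At a fixed point they equal $t_i$. So it suffices to find a fixed point.

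Let $q$ be the linear part of $f_D$. The displacements form a coset of $(q-1)V=\ker(q-1)^\perp$. We can therefore choose $e$ so that $v=f_D(e)-e$ satisfies $qv=v$. We show that $v=0$.

The point $e'=e+v$ has the same displacement as $e$. Hence $c_i(e')=c_i(e)$ for $i\in D$. Put $v_i=e'_i-e_i$, so that $v_n=\tau\sigma v$ and $v_0=qv=v$.

For $i\in D$ we have $h_i(e'_i)=h_i(e_i)$. This says that $v_i\perp\gamma_i$, so $v_{i-1}=v_i=s_iv_i$. For $i\notin D$ we have $v_{i-1}=s_iv_i$ by definition. Thus
$$v=s_1\cdots s_iv_i\qquad\text{for }0\le i\le n.$$
Taking $i=n$ gives $v=pv$, so $v\in E$. For $i\in D$ we then get
$$(v,\pi\beta_i)=(v,\beta_i)=(v_{i-1},\gamma_i)=0.$$
By (4), $v=\pi v$ is a linear combination of these same vectors $\pi\beta_i$. Hence $v=0$. ∎

### 3.3. The equivalences

**(a)$\Rightarrow$(b).** Evaluate (2) at the fixed point given by Lemma 4.

**(b)$\Rightarrow$(a).** By Carathéodory, $-\nu=\sum_{i\in D}t_i\,\pi\beta_i$ with all $t_i\ge0$ and with the $\pi\beta_i$, $i\in D$, linearly independent. (If $\nu=0$, take $D=\emptyset$.) Apply Lemma 5 and then Lemma 4.

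**(b)$\Rightarrow$(c).** Add (3) to the expression for $-\nu$.

**(c)$\Rightarrow$(d).** Let $v\in C$. Then $\sum t_i(v,\beta_i)=0$ and every term is nonnegative, so every $(v,\beta_i)$ is zero. By (3), $(v,\nu)=0$.

**(d)$\Rightarrow$(b).** If (b) fails, Farkas' lemma in $E$ gives $v\in C$ with $(v,\nu)>0$.

This proves Theorem 1. ∎

## 4. Proof of Theorem A

Let $G$ be quasi-split and $b$ basic. It remains to translate condition (d). For a $\delta$-stable subset $J\subseteq\mathbb S$, put
$$V_J=\{u\in V:\delta u=u,\ \alpha(u)=0\text{ for }\alpha\in J\},$$
$$V_J^+=\{u\in V_J:\alpha(u)>0\text{ for }\alpha\in\mathbb S\setminus J\}.$$
The set $V_J^+$ is nonempty and open in $V_J$, so it spans $V_J$.

**Lemma 6.** *The cone $C$ is the union of the sets $wV_J^+$ over all pairs $(J,w)$ for which $x\mathbf a$ is a $(J,w,\delta)$-alcove.*

*Proof.* Every vector has the form $wu$ with $w\in W$ and $u$ dominant. Let $J$ be the set of simple roots vanishing on $u$, so that $W_J$ is the stabilizer of $u$. Let $y\in W$ be the image of $w^{-1}x\delta(w)$.

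The equation $p(wu)=wu$ means $y\delta(u)=u$. Both $u$ and $\delta(u)$ are dominant, so this holds if and only if $\delta(u)=u$ and $y\in W_J$. That is,
$$wu\in E\iff J\text{ is }\delta\text{-stable},\ \ u\in V_J^+,\ \text{ and (A1) holds for }(J,w).\tag{5}$$

Now let $\alpha$ be a nondivisible root. The subgroup of $U_\alpha(L)$ fixing an alcove changes only when the alcove crosses a wall parallel to $\ker\alpha$. It shrinks strictly when the crossing is in the direction of increasing $\alpha$. Thus the inclusion in (A2) for $\alpha$ says that no $\beta_i$ is a negative multiple of $\alpha^\vee$. If $2\alpha$ is a root, the inclusion for $2\alpha$ follows from the one for $\alpha$.

For $u\in V_J^+$, the roots positive on $wu$ are exactly those in $w(\Phi^+\setminus\Phi_J)$. Hence (A2) holds if and only if $(wu,\beta_i)\ge0$ for all $i$. Together with (5), this proves the lemma. ∎

**Lemma 7.** *Suppose that $(J,w)$ satisfies (A1), and put $M=M_J$. Then*
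$$\kappa_M(w^{-1}x\delta(w))\in\kappa_M([b]\cap M(L))\iff\kappa_G(x)=\kappa_G(b)\ \text{ and }\ \nu\perp wV_J^+.$$

*Proof.* By (K) for $G$, the set $[b]\cap M(L)$ consists of the elements of $M(L)$ with trivial Newton cocharacter whose image under $\kappa_G$ is $\kappa_G(b)$. By (K) for $M$, the set $\kappa_M([b]\cap M(L))$ therefore consists of the torsion elements of $\pi_1(M)_{\Gamma_F}$ that map to $\kappa_G(b)$.

The element $\kappa_M(w^{-1}x\delta(w))$ maps to $\kappa_G(x)$. It remains to decide when it is torsion.

Write $w^{-1}x\delta(w)=\epsilon^\lambda y$ with $y\in W_J$. The space $\pi_1(M)_{\Gamma_F}\otimes\mathbb R$ is the quotient of $V$ by $(\delta-1)V$ and the coroots of $J$. This quotient is $V/V_J^\perp$, and the image of $\kappa_M(\epsilon^\lambda y)$ in it is the class of $\lambda$. So $\kappa_M(\epsilon^\lambda y)$ is torsion if and only if $\lambda\perp V_J^+$.

Finally, $f(0)=w\lambda$, so $\nu=\pi(w\lambda)$. For $u\in V_J^+$ we have $wu\in E$ by (5), and hence $(\nu,wu)=(\lambda,u)$. ∎

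*Proof of Theorem A.* Every $x\mathbf a$ is an $(\mathbb S,1,\delta)$-alcove. So by Lemmas 6 and 7, there is no pair $(J,w)$ as in Theorem A if and only if $\kappa_G(x)=\kappa_G(b)$ and $\nu\perp C$. By Theorem 1 and (1), this holds if and only if $X_x(b)\ne\emptyset$. ∎

## 5. The explicit forms of the criterion

Keep $G$ quasi-split and $b$ basic. Say that $x$ is *shrunken* if, for every root $\alpha$, some wall parallel to $\ker\alpha$ separates $\mathbf a$ from $x\mathbf a$.

Let $\bar x\in W$ be the image of $x$. Let $w\in W$ be the element for which $w^{-1}x\mathbf a$ lies in the dominant chamber, and put $\eta_\delta(x)=\delta^{-1}(w^{-1}\bar x)\,w$.

**Theorem B** ([GHN]). *Let $x$ be shrunken. Then $X_x(b)\ne\emptyset$ if and only if $\kappa_G(x)=\kappa_G(b)$ and $\eta_\delta(x)\notin W_J$ for every $\delta$-stable $J\subsetneq\mathbb S$.*

*Proof.* Let $\alpha\in w\Phi^+$, so that $\alpha>0$ on $x\mathbf a$. If $\alpha>k$ on $\mathbf a$, then $k\le0$, because $0$ is a vertex of $\mathbf a$. Hence $\alpha>k$ on $x\mathbf a$ too. It follows that each $\beta_i$ is a positive multiple of a coroot of $w\Phi^+$. Since $x$ is shrunken, all these directions occur.

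Thus the $\beta_i$ span $V$, and $C$ consists of the vectors $wu\in E$ with $u$ dominant. By (3), $(\nu,v)>0$ for every nonzero $v\in C$. So (d) holds if and only if $C=\{0\}$.

By (5), $C\ne\{0\}$ if and only if $w^{-1}\bar x\delta(w)=\delta(\eta_\delta(x))$ lies in $W_J$ for some $\delta$-stable $J\subsetneq\mathbb S$. Now apply Theorem 1 and (1). ∎

For general $x=s_1\cdots s_n\tau$, let $Z$ be the smallest set of simple affine reflections that contains $s_1,\dots,s_n$ and is stable under conjugation by $\tau\sigma$.

**Corollary** (Lim–Schremmer [Li, Sc]). *Suppose that $\delta$ permutes the irreducible components of $\Phi$ transitively, and that $\kappa_G(x)=\kappa_G(b)$. Then $X_x(b)=\emptyset$ if and only if $Z$ generates an infinite group and $x\mathbf a$ is a $(J,w,\delta)$-alcove for some pair with $J\ne\mathbb S$.*

*Proof.* By Lemma 6, the last condition says that $C\ne\{0\}$. If $C=\{0\}$, then (d) holds. If $Z$ generates a finite group, then $Z$ and $\tau\sigma$ generate a finite group of isometries of $\mathcal A$. In that case $f$ has a fixed point, so $\nu=0$ and (d) holds again.

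Conversely, suppose that (c) holds and $0\ne v\in C$. Then $v\perp\beta_i$ for all $i$. By induction on $i$, the vector $v$ is fixed by the linear part of each $s_i$. Since $pv=v$, it is also fixed by the linear part of $\tau\sigma$, and hence by that of every element of $Z$.

So $Z$ is not the whole affine Dynkin diagram. By transitivity it contains no full component of that diagram. It therefore generates a finite group. ∎
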